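\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Qm}{Q_{\mathsf{mix}}}
\newcommand{\Qrs}{Q_{\mathsf{RS}}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\sh}{\mathsf{shape}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\sgn}{\operatorname{sgn}}
\ytableausetup{boxsize=0.5cm,aligntableaux=center}

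\begin{document}
\title{Shifted jeu de taquin is a Bernoulli shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the infinite shifted tableau that records the mixed insertion of a sequence of independent, identically distributed letters. We determine exactly when this tableau alone almost surely determines the sequence. It follows that, for every ergodic central measure on the Schur graph, shifted jeu de taquin is isomorphic to a one-sided Bernoulli shift. The inverse isomorphism is explicit: the first letter can be read from the asymptotics of the sliding path. Because the shifted recording tableau is a function of the ordinary one, our results also strengthen the theorem of Romik and \'Sniady that the infinite Robinson--Schensted correspondence is invertible.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

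This article is about recovering an infinite random word from the recording tableau of a shifted insertion algorithm. We begin by stating our main theorems, and then describe the problem that they solve and the earlier work on it.

\subsection{Outline}\label{outline-sect}

The \emph{shifted diagram} of a strict partition $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$ consists of the boxes $(i,j)$ with $1\le i\le \ell$ and $i\le j<i+\lambda_i$. We set $\lambda_i:=0$ for $i>\ell$. The \emph{Schur graph} joins two strict partitions when their diagrams differ by one box. An \emph{infinite shifted tableau} $T$ is a path $\emptyset=\lambda^0\subset\lambda^1\subset\lambda^2\subset\cdots$ in this graph, which we picture by writing $n$ in the box $\lambda^n\setminus\lambda^{n-1}$. Let $T|_n$ be the finite tableau formed by the entries $1,2,\dots,n$.

The \emph{sliding path} of $T$ starts at $(1,1)$. From $(i,j)$ it proceeds to whichever of $(i,j+1)$ and $(i+1,j)$ has the smaller entry, ignoring boxes outside $T$, and it stops if neither box is in $T$. \emph{Shifted jeu de taquin} is the map $T\mapsto J(T)$ that erases the entry $1$, moves every other entry on the sliding path back by one step, and subtracts one from all entries.

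Suppose $\gamma=(\gamma_1\ge\gamma_2\ge\dots\ge0)$ has $\sum_k\gamma_k\le1$. The Schur $P$-function $P_\lambda$ is a polynomial in the odd power sums $p_1,p_3,\dots$. Write $P_\lambda(\gamma)$ for its value when $p_1=1$ and $p_d=\sum_k\gamma_k^d$ for $d=3,5,\dots$. There is a probability measure $M_\gamma$ on infinite shifted tableaux with
\begin{equation}\label{M-eq}
M_\gamma(T|_n=U)=P_{\sh(U)}(\gamma)
\end{equation}
for every standard shifted tableau $U$ with $n$ boxes. Nazarov \cite{Nazarov} showed that these are all of the ergodic central measures on the Schur graph. The case $\gamma=0$ is the \emph{shifted Plancherel measure}.

An \emph{alphabet} is a Borel probability measure $\mu$ on $\RR$ in which each atom is designated as a \emph{row letter} or a \emph{column letter}. All other real numbers count as column letters. The \emph{type} of $\mu$ is the list $\gamma$ of the masses of its atoms, in weakly decreasing order and padded with zeros. The \emph{standardization} $\std(x_1\cdots x_n)$ of a word is the permutation $\pi\in S_n$ such that, for $i<j$,
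\[
\pi_i<\pi_j\quad\text{if and only if}\quad x_i<x_j\text{ or }x_i=x_j\text{ is a row letter}.
\]
Let $\Qm(\pi)$ be the recording tableau of $\pi$ under Haiman's mixed insertion, which is reviewed in Section~\ref{mixed-sect}. For a sequence $x=(x_1,x_2,\dots)$, let $\Qm(x)$ be the infinite shifted tableau with $\Qm(x)|_n=\Qm(\std(x_1\cdots x_n))$ for all $n$.

We say that an alphabet $\mu$ of type $\gamma$ is \emph{sorted} if the following conditions hold:
\begin{itemize}
\item[(S1)] The atoms can be listed as $a_1>a_2>\cdots$ with $\mu(\{a_k\})=\gamma_k$ and $\mu([a_k,\infty))=\gamma_1+\dots+\gamma_k$.
\item[(S2)] Every atom $a$ with $\mu((-\infty,a))>0$ is a column letter.
\end{itemize}
Sorted alphabets of every type exist. For example, take Lebesgue measure on $(0,1-\sum_k\gamma_k)$ and add a column letter of mass $\gamma_k$ at $1+1/k$ whenever $\gamma_k>0$.

An \emph{isomorphism} of probability spaces is a measure-preserving map that restricts to a bimeasurable bijection between sets of full measure. The first of our two main theorems follows.

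\begin{theorem}[See Proposition~\ref{law-prop} and Theorems~\ref{suff-thm} and \ref{nec-thm}]\label{main-thm1}
Let $\mu$ be an alphabet of type $\gamma$. The map $x\mapsto\Qm(x)$ sends the product measure $\mu^\infty$ to $M_\gamma$ and satisfies
\[
\Qm(x_2,x_3,\dots)=J(\Qm(x_1,x_2,\dots)).
\]
It is an isomorphism if and only if $\mu$ is sorted.
\end{theorem}

\begin{corollary}
For every $\gamma$, the map $J$ preserves $M_\gamma$ and is isomorphic to the one-sided Bernoulli shift whose letter distribution has atoms of masses $\gamma_1,\gamma_2,\dots$ and is otherwise nonatomic.
\end{corollary}

\begin{example}
Suppose $\mu$ is uniform on $\{1,2\}$. If $2$ is a column letter then $\Qm(x)$ almost surely determines $x$. If both letters are row letters, which is the usual convention for mixed insertion, then it does not. The tableau $\Qm(x)$ has the same distribution in the two cases.
\end{example}

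Our second theorem describes the inverse map. It is enough to find $x_1$, since the later letters are then found by iterating $J$. Let $\lambda+e_k$ be the sequence formed from $\lambda$ by adding one to $\lambda_k$, and set $P_\nu:=0$ if $\nu$ is not a strict partition.

\begin{theorem}[See Proposition~\ref{atom-prop} and Theorems~\ref{suff-thm} and \ref{planch-thm}]\label{main-thm2}
Let $\mu$ be a sorted alphabet of type $\gamma$, let $x$ have law $\mu^\infty$, and set $T=\Qm(x)$. Write $r^n$ for the row of the last box on the sliding path of $T$ with entry at most $n$. Then the following statements hold almost surely.
\begin{itemize}
\item[(a)] If $x_1=a_k$ then $r^n=k$ for all large $n$. If $x_1$ is not an atom then $r^n\to\infty$.
\item[(b)] If $x_1$ is not an atom then
\[
\mu((-\infty,x_1))^2=1-\sum_k\gamma_k^2-2\lim_{n\to\infty}\sum_{k\le r^n}\sum_{l>k}\frac{P_{\lambda^n+e_k+e_l}(\gamma)}{P_{\lambda^n}(\gamma)}.
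\]
\item[(c)] If $\mu$ is uniform on $[0,1]$ then the sliding path is infinite, the ratio $(j-i)/\sqrt{2T_{ij}}$ converges to a limit $u\in(0,2)$ as $(i,j)$ moves along the path, and $x_1=\frac1\pi\int_0^u\sqrt{4-s^2}\,ds$.
\end{itemize}
\end{theorem}

After the preliminaries in Section~\ref{prelim-sect}, we collect the combinatorial properties of our encoding in Section~\ref{enc-sect}. The main theorems are proved in Section~\ref{proofs-sect}. Section~\ref{other-sect} gives an application to unshifted tableaux.

\subsection{Motivation}

Kerov and Vershik \cite{KV} showed that every ergodic central measure on the Young graph is the law of the Robinson--Schensted recording tableau of a sequence of independent letters. A finite word cannot be recovered without its insertion tableau, so it is natural to ask whether information is also lost in the infinite setting. Vershik \cite{Vershik} has promoted this question, known as the \emph{distinguishability problem}, for general combinatorial encodings of Bernoulli schemes.

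For the Young graph the answer is known. Romik and \'Sniady \cite{RS} proved that the encoding is an isomorphism for the Plancherel measure, and \'Sniady \cite{Sniady} found an alphabet with this property for each ergodic central measure. Vershik and Tsilevich \cite{VT} give another treatment of finite alphabets, and the recent article \cite{RS2} describes the inverse map in the Plancherel case in terms of a forest of sliding paths.

The Schur graph plays the role of the Young graph for projective representations of symmetric groups. Its ergodic central measures are classified in \cite{Ivanov1,Nazarov}, and shifted insertion of random words over finite alphabets is studied in \cite{LLP}. We are not aware of any earlier work on the distinguishability problem for this graph. Theorem~\ref{main-thm1} solves the problem for mixed insertion and all alphabets.

This theorem is not a formal consequence of the unshifted results. The implication goes in the other direction: $\Qm(x)$ is a function of the ordinary recording tableau, so Theorem~\ref{main-thm1} contains the isomorphism theorem of \cite{RS}. Our proof does not use that theorem.

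As in \cite{RS}, we reverse words in order to exchange sliding with insertion. From there the argument is different. The proof in \cite{RS} shows that a new box appears in an asymptotically deterministic location, using the limit shape and characters of symmetric groups. We instead combine one exact identity about peaks with an approximate exchangeability property, and then compute a second moment. Asymptotics of the Plancherel growth process are needed only for Theorem~\ref{main-thm2}(c).

\section{Preliminaries}\label{prelim-sect}

This section lists the known results that we use. Section~\ref{tab-sect} fixes notation for finite tableaux, Section~\ref{mixed-sect} covers mixed insertion, and Section~\ref{central-sect} covers central measures. Our reference for Schur $P$-functions is \cite[\S III.8]{Macdonald}.

\subsection{Tableaux}\label{tab-sect}

Tableaux are drawn in French notation, with row $1$ at the bottom. A shifted or unshifted tableau with $n$ boxes is \emph{standard} if it contains $1,2,\dots,n$ and has increasing rows and columns. The word $\row(U)$ lists the rows of $U$ from top to bottom, each from left to right.

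If $U$ is a nonempty standard shifted tableau, then let $\Delta U$ be the tableau with one fewer box produced by the sliding procedure in Section~\ref{outline-sect}. The box that is \emph{vacated} is the last box on the sliding path. If $T$ is infinite, then the sliding path of $T|_n$ is the part of the sliding path of $T$ with entries at most $n$, and $J(T)|_{n-1}=\Delta(T|_n)$.

\subsection{Mixed insertion}\label{mixed-sect}

For each letter $b$, introduce a primed copy $b'$, which is smaller than $b$ but larger than all letters smaller than $b$.

\begin{definition}[Haiman \cite{Haiman}]\label{mixed-def}
To \emph{mixed insert} an unprimed letter into a shifted tableau, first insert it into row $1$. A letter inserted into a row or column replaces the smallest entry there that is strictly larger. If there is no such entry, then the letter is added at the end and the process stops. A replaced entry in box $(i,j)$ is treated as follows:
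\begin{itemize}
\item If $i<j$ and the entry is unprimed, it is inserted into row $i+1$.
\item If $i<j$ and the entry is primed, it is inserted into column $j+1$.
\item If $i=j$, the entry is unprimed, and its primed copy is inserted into column $j+1$.
\end{itemize}
To insert a word, insert its letters from left to right into the empty tableau. The \emph{recording tableau} has $i$ in the box created by the $i$th letter.
\end{definition}

At every stage, rows and columns are weakly increasing and no primed letter is repeated in a row.

\emph{Knuth equivalence} on permutations is generated by the moves $ACB\leftrightarrow CAB$ and $BAC\leftrightarrow BCA$ on three adjacent letters with $A<B<C$. \emph{Shifted Knuth equivalence} $\sim$ is generated by these moves together with the exchange of the first two letters. The following facts are due to Sagan \cite{Sagan}, Worley \cite{Worley}, and Haiman \cite{Haiman}; see also \cite{Serrano}.

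\begin{theorem}\label{known-thm}
Let $U$ be a standard shifted tableau of shape $\lambda$ with $n$ boxes.
\begin{itemize}
\item[(a)] If $\pi\in S_n$, then $\Qm(\pi)=U$ if and only if $\pi^{-1}\sim\row(U)$.
\item[(b)] Deleting $1$ from $\row(U)$ and subtracting one from the other letters gives a word that is $\sim$-equivalent to $\row(\Delta U)$.
\item[(c)] The recording tableau of a word $w$ is $\Qm(\std(w))$, where $\std(w)$ is computed by treating all letters as row letters.
\item[(d)] The sum of $z_{w_1}\cdots z_{w_n}$ over all words $w$ of positive integers with recording tableau $U$ is the symmetric function $P_\lambda$ in the variables $z_1,z_2,\dots$.
\end{itemize}
\end{theorem}

For an unshifted standard tableau $S$, let $\rect(S)$ be the unique standard shifted tableau with $\row(\rect(S))\sim\row(S)$. Write $\Qrs(\pi)$ for the Robinson--Schensted recording tableau of $\pi$. Since $\pi^{-1}$ is Knuth equivalent to $\row(\Qrs(\pi))$, parts (a), (c), and (d) imply that
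\begin{equation}\label{rect-eq}
\Qm=\rect\circ\Qrs\qquad\text{and}\qquad P_{\sh(U)}=\sum_{\rect(S)=U}s_{\sh(S)}.
\end{equation}

\subsection{Central measures}\label{central-sect}

We need two probabilistic results.

\begin{theorem}[Nazarov \cite{Nazarov}, Ivanov \cite{Ivanov1}]\label{lln-thm}
For each $k$, we have $\lambda^n_k/n\to\gamma_k$ almost surely under $M_\gamma$.
\end{theorem}

\begin{theorem}[Kerov and Vershik \cite{KV}]\label{kv-thm}
Let $\mu$ be an alphabet whose row letters have masses $\alpha_i$ and whose atomic column letters have masses $\beta_i$. If $x$ has law $\mu^\infty$, then the probability that $\Qrs(\std(x_1\cdots x_n))$ is a given standard tableau of shape $\nu$ is the value of the Schur function $s_\nu$ when $p_1=1$ and $p_d=\sum_i\alpha_i^d+(-1)^{d-1}\sum_i\beta_i^d$ for $d\ge2$.
\end{theorem}

\section{The shifted encoding}\label{enc-sect}

Section~\ref{shift-sect} checks that $\Qm$ is a homomorphism of dynamical systems. Section~\ref{rev-sect} introduces the sequence of rows vacated by repeated sliding, which will serve as our approximation to the input word. Section~\ref{two-sect} proves two exact relations between this sequence and the input.

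\subsection{Compatibility with the shift}\label{shift-sect}

\begin{lemma}\label{del-lem}
Deleting the smallest letter, or the largest letter, preserves $\sim$.
\end{lemma}

\begin{proof}
Each generating move exchanges two adjacent letters. If one of these is deleted, then the two words become equal. Otherwise they still differ by a move of the same kind, since the deleted letter cannot be the letter $B$ in a Knuth move.
\end{proof}

\begin{proposition}\label{law-prop}
If $\pi\in S_n$ then $\Qm(\std(\pi_2\cdots\pi_n))=\Delta\Qm(\pi)$. Hence $\Qm(x_2,x_3,\dots)=J(\Qm(x))$. If $\mu$ has type $\gamma$ and $x$ has law $\mu^\infty$, then $\Qm(x)$ has law $M_\gamma$.
\end{proposition}

\begin{proof}
The inverse of $\std(\pi_2\cdots\pi_n)$ is formed from $\pi^{-1}$ by deleting $1$ and subtracting one from the other letters. The first claim therefore follows from Lemma~\ref{del-lem} and Theorem~\ref{known-thm}(a,b).

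By \eqref{rect-eq} and Theorem~\ref{kv-thm}, the probability that $\Qm(x)|_n=U$ is the value of $P_{\sh(U)}$ under the specialization in that theorem. Only odd power sums are involved, and for odd $d\ge3$ the specialization gives $p_d=\sum_k\gamma_k^d$.
\end{proof}

\subsection{Reversal and vacated rows}\label{rev-sect}

Let $U$ be a standard shifted tableau with $n$ boxes. For $1\le i\le n$, define $r_i(U)$ to be the row of the box that is vacated in passing from $\Delta^{i-1}U$ to $\Delta^iU$. For $\pi\in S_n$, let $\pi^\rev:=\pi_n\cdots\pi_2\pi_1$. The next lemma describes the well-known shifted evacuation map. We include a proof in our conventions.

\begin{lemma}\label{rev-lem}
There is a shape-preserving involution $U\mapsto U^*$ of the set of standard shifted tableaux with $n$ boxes such that $\Qm(\pi^\rev)=\Qm(\pi)^*$. The entry $n+1-i$ lies in row $r_i(U)$ of $U^*$.
\end{lemma}

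\begin{proof}
The inverse of $\pi^\rev$ is formed from $\pi^{-1}$ by replacing each letter $b$ by $n+1-b$. This replacement preserves the set of Knuth moves and also the exchange of the first two letters. It therefore permutes the $\sim$-classes, and so defines an involution $U\mapsto U^*$ by Theorem~\ref{known-thm}(a).

The same replacement permutes the Knuth classes and transposes their shapes. By \eqref{rect-eq}, we get $P_{\sh(U^*)}=\omega(P_{\sh(U)})$, where $\omega$ is the usual involution of the ring of symmetric functions. As $\omega$ fixes the odd power sums and distinct Schur $P$-functions are linearly independent, $\sh(U^*)=\sh(U)$.

Finally, if $U=\Qm(\pi)$ then Proposition~\ref{law-prop} gives
\[
U^*|_{n-i}=\Qm(\std(\pi_n\cdots\pi_{i+1}))=(\Delta^iU)^*.
\]
This has the same shape as $\Delta^iU$, which implies the last claim.
\end{proof}

\begin{corollary}\label{rev-cor}
Suppose $T$ has law $M_\gamma$, and let $\rho_m$ be the row of $T$ containing $m$. Then $(r_1(T|_n),\dots,r_n(T|_n))$ has the same law as $(\rho_n,\dots,\rho_1)$.
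\end{corollary}

\begin{proof}
By \eqref{M-eq}, the tableaux $T|_n$ and $(T|_n)^*$ have the same law.
\end{proof}

\begin{corollary}\label{bottom-cor}
The tableau $\Qm(\std(x_1\cdots x_n))$ does not depend on whether the smallest letter of $x_1\cdots x_n$ is a row letter or a column letter.
\end{corollary}

\begin{proof}
The tableau $\Qm(12\cdots m)$ has one row, so $12\cdots m\sim m\cdots21$ by Lemma~\ref{rev-lem}. The inverses of our two standardizations begin with the positions of the smallest letter, in increasing or decreasing order, and agree afterwards. They are therefore $\sim$-equivalent.
\end{proof}

\begin{example}
If $1$ and $2$ are column letters then $\std(12212)=25413$. For $U=\Qm(25413)$,
\[
U=\begin{ytableau}\none&3\\1&2&4&5\end{ytableau}\,,\qquad
\Delta U=\begin{ytableau}1&2&3&4\end{ytableau}\,,\qquad
U^*=\begin{ytableau}\none&5\\1&2&3&4\end{ytableau}\,,
\]
and $(r_1(U),\dots,r_5(U))=(2,1,1,1,1)$.
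\end{example}

\subsection{Two constraints on the vacated rows}\label{two-sect}

In this section $x_1\cdots x_n$ is a word consisting of column letters. Set $\pi:=\std(x_1\cdots x_n)$ and $U:=\Qm(\pi)$.

\begin{lemma}\label{peak-lem}
If $n\ge3$, then $x_1<x_2\ge x_3$ if and only if $r_1(U)>r_2(U)\le r_3(U)$.
\end{lemma}

\begin{proof}
The first condition means that $\pi_1<\pi_2>\pi_3$, or equivalently that $n-1$ appears after both $n-2$ and $n$ in the inverse of $\pi^\rev$. The $\sim$-classes in $S_3$ are $\{132,312\}$ and $\{123,213,231,321\}$, so by Lemma~\ref{del-lem} this property of a word is preserved by $\sim$. We may therefore test it on $\row(U^*)$.

By Lemma~\ref{rev-lem}, the entries $n$, $n-1$, and $n-2$ of $U^*$ are in rows $r_1(U)$, $r_2(U)$, and $r_3(U)$. Thus $n-1$ is read after $n$ exactly when $r_2(U)<r_1(U)$, and after $n-2$ exactly when $r_2(U)\le r_3(U)$.
\end{proof}

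\begin{lemma}\label{bound-lem}
If at most $k$ distinct letters of $x_1\cdots x_n$ are greater than or equal to $x_1$, then $r_1(U)\le k$.
\end{lemma}

\begin{proof}
Standardizing $x_n\cdots x_1$ as a word of row letters gives $\pi^\rev$, so its recording tableau is $U^*$ by Theorem~\ref{known-thm}(c). Hence $r_1(U)$ is the row of the box created when $x_1$ is mixed inserted after $x_n,\dots,x_2$. We follow this last insertion.

A letter $b$ inserted into a row can only replace an entry $c$ or $c'$ with $c>b$. A letter $b'$ inserted into a column can only replace an entry $c$ or $c'$ with $c\ge b$. The letters inserted into rows therefore form a strictly increasing sequence starting with $x_1$, so there are at most $k$ row insertions. The first is into row $1$, and each later one moves up by a single row.

It remains to see that a column insertion never moves up. Suppose $b'$ is inserted into column $j+1$ after a replacement in box $(i,j)$. That box contained $b'$ or $b$. If $(i,j+1)$ is occupied then its entry is larger than $b'$, and if it is not then column $j+1$ has fewer than $i$ boxes. In both cases $b'$ is placed in one of the first $i$ rows.
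\end{proof}

\section{Proofs of the main theorems}\label{proofs-sect}

In Sections~\ref{atom-sect} to \ref{moment-sect} we assume that $\mu$ is sorted of type $\gamma$, that $x$ has law $\mu^\infty$, and that $T=\Qm(x)$. By (S2) and Corollary~\ref{bottom-cor}, we may assume that all letters are column letters. We abbreviate
\[
r_i^n:=r_i(T|_n)=r_1\bigl(J^{i-1}(T)|_{n-i+1}\bigr),
\]
so that $r_1^n$ is the number $r^n$ in Theorem~\ref{main-thm2}. Observe that $r_i^n$ is a function of $\Qm(x_i,x_{i+1},\dots)$.

The plan is as follows. Lemma~\ref{bound-lem} and the law of large numbers identify the atoms. We then show that the numbers $-r_1^n,-r_2^n,\dots$ are asymptotically ordered like an independent sample from $\mu$. This is only a statement about distributions, and Lemma~\ref{peak-lem} is what ties it to the actual input. Section~\ref{nec-sect} treats alphabets that are not sorted, and Section~\ref{planch-sect} treats the Plancherel case.

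\subsection{Recovering the atoms}\label{atom-sect}

Let $\tau(a_k):=k$, and let $\tau(c):=\infty$ when $c$ is not an atom.

\begin{proposition}\label{atom-prop}
For each $i$, we have $r_i^n\to\tau(x_i)$ almost surely as $n\to\infty$.
\end{proposition}

\begin{proof}
We may assume $i=1$. The row index weakly increases along the sliding path, so $r_1^n$ has a limit $R\in\{1,2,\dots,\infty\}$. Lemma~\ref{bound-lem} and (S1) show that $R\le\tau(x_1)$ almost surely.

By Corollary~\ref{rev-cor}, $\Prob(\rho_n\le k)=\Prob(r_1^n\le k)$ converges to $\Prob(R\le k)$. Averaging over $n$ and applying Theorem~\ref{lln-thm} with bounded convergence gives
\[
\Prob(R\le k)=\lim_{n\to\infty}\tfrac1n\EE[\lambda_1^n+\dots+\lambda_k^n]=\gamma_1+\dots+\gamma_k=\Prob(\tau(x_1)\le k).
\]
Thus $R$ and $\tau(x_1)$ have the same law, and so they are almost surely equal.
\end{proof}

This proves Theorem~\ref{main-thm2}(a).

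\subsection{Approximate exchangeability}\label{exch-sect}

Let $\square_m$ be the box of $T$ containing $m$. For $m\ge2$, let $v_m$ be the probability that $\square_{m-1}$ and $\square_m$ are in the same column.

\begin{lemma}\label{domino-lem}
For all positive integers $n$ and $K$,
\[
\sum_{m=2}^n v_m\le\sqrt{2n}\qquad\text{and}\qquad\sum_{m=2}^n\Prob(\rho_{m-1}=\rho_m>K)\le K+n/K.
\]
Moreover, for $2\le m\le n$, exchanging $\rho_{m-1}$ and $\rho_m$ changes the law of $(\rho_1,\dots,\rho_n)$ by at most $v_m$ in total variation.
\end{lemma}

\begin{proof}
Let $A_m$ be the event that $\square_{m-1}$ and $\square_m$ share an edge. Outside $A_m$, exchanging the entries $m-1$ and $m$ is a shape-preserving involution on standard shifted tableaux with $n$ boxes, so it preserves probabilities by \eqref{M-eq}. If the two boxes are in the same row, then exchanging $\rho_{m-1}$ and $\rho_m$ has no effect. This proves the last claim.

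For any function $f$ of a box, the same involution shows that $f(\square_m)-f(\square_{m-1})$ has integral zero over the complement of $A_m$. Summing over $m$ gives
\[
\EE[f(\square_n)]-f(1,1)=\sum_{m=2}^n\EE\bigl[(f(\square_m)-f(\square_{m-1}))\mathbf 1_{A_m}\bigr].
\]
Taking $f(i,j)=i$ gives the first inequality, since a strict partition of $n$ has at most $\sqrt{2n}$ parts. For the second, let $f(i,j)=j$ when $i>K$ and $f(i,j)=0$ otherwise. On $A_m$ the difference $f(\square_m)-f(\square_{m-1})$ is nonnegative, and it equals $1$ when $\rho_{m-1}=\rho_m>K$. Also $f(\square_n)\le K+\lambda^n_{K+1}\le K+n/K$.
\end{proof}

These bounds only hold on average, so we choose the size of the tableau at random. Let $N=N_n$ be uniform on $\{n+1,\dots,2n\}$ and independent of $x$, and set
\[
y_i:=-r_i^N\qquad\text{for }1\le i\le n.
\]
The \emph{pattern} $\pat(u_1,\dots,u_m)$ of a list of real numbers is the matrix with entries $\sgn(u_i-u_j)$.

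\begin{lemma}\label{pat-lem}
For each fixed $m$, the law of $\pat(y_1,\dots,y_m)$ converges to the law of $\pat(x_1,\dots,x_m)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The pair $\bigl((r_1^N,\dots,r_m^N),\pat(y_1,\dots,y_m)\bigr)$ takes values in the product of the compact space $\{1,2,\dots,\infty\}^m$ with a finite set. Let $(R,\Pi)$ be a limit in law along some subsequence. It has the following properties.
\begin{itemize}
\item[(1)] $R$ has the law of $(\tau(x_1),\dots,\tau(x_m))$. This holds by Proposition~\ref{atom-prop}.
\item[(2)] The law of $(R,\Pi)$ is invariant under permutations of the indices $1,\dots,m$. Indeed, by Corollary~\ref{rev-cor} and Lemma~\ref{domino-lem}, exchanging $r_i^N$ and $r_{i+1}^N$ changes the law of $(r_1^N,\dots,r_m^N)$ by at most $\EE[v_{N-i+1}]\le2/\sqrt n$ in total variation.
\item[(3)] Almost surely $\Pi_{ij}=\sgn(R_j-R_i)$ unless $R_i=R_j=\infty$. The set of pairs violating this condition is open, and it has probability zero for every $n$.
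\item[(4)] Almost surely $\Pi_{ij}\ne0$ whenever $i\ne j$ and $R_i=R_j=\infty$. By (2) we may assume $(i,j)=(1,2)$. The set on which $\Pi_{12}=0$ and $R_1>K$ is both open and closed, so its probability is at most $2/K$ by Corollary~\ref{rev-cor} and Lemma~\ref{domino-lem}. Now let $K\to\infty$.
\end{itemize}
These properties determine the law of $(R,\Pi)$. Given $R$, the only freedom left by (3) and (4) is a total order on the indices with $R_i=\infty$, and (2) forces this order to be uniformly distributed. By (S1), the pair $\bigl((\tau(x_1),\dots,\tau(x_m)),\pat(x_1,\dots,x_m)\bigr)$ has the same four properties. Hence all subsequential limits have its law.
\end{proof}

\subsection{Recovering the remaining letters}\label{moment-sect}

Let $\chi(a,b,c)$ be $1$ if $a<b\ge c$ and $0$ otherwise, and define $h(c):=\EE[\chi(x_1,x_2,c)]$.

\begin{proposition}\label{moment-prop}
The random variable $h(x_1)$ is almost surely equal to a measurable function of $T$.
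\end{proposition}

\begin{proof}
After shifting indices, it is equivalent to show that $Z:=h(x_3)$ is almost surely a function of $T':=\Qm(x_3,x_4,\dots)$. Fix $m$, assume $n\ge2m+3$, and let
\[
Y:=\frac1m\sum_{j=2}^{m+1}\chi(y_{2j},y_{2j+1},y_3).
\]
This is a function of $T'$ and $N$. In particular, $(x_1,x_2)$ is independent of $(x_3,Y)$. Using this fact and then Lemma~\ref{peak-lem}, we obtain
\begin{equation}\label{key-eq}
\EE[ZY]=\EE[\chi(x_1,x_2,x_3)Y]=\EE[\chi(y_1,y_2,y_3)Y].
\end{equation}
The right side of \eqref{key-eq} and the number $\EE[Y^2]$ depend only on the law of $\pat(y_1,\dots,y_{2m+3})$. By Lemma~\ref{pat-lem}, we can compute their limits by replacing each $y_i$ with $x_i$. After this replacement, terms involving different pairs of letters are conditionally independent given $x_3$, and each has conditional mean $Z$. Therefore
\[
\lim_{n\to\infty}\EE[ZY]=\EE[Z^2]\qquad\text{and}\qquad\lim_{n\to\infty}\EE[Y^2]=\tfrac{m-1}m\EE[Z^2]+\tfrac1m\EE[Z].
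\]
It follows that $\lim_{n\to\infty}\EE[(Z-Y)^2]=\frac1m\EE[Z-Z^2]\le\frac1m$.

Since $N$ is independent of $x$, the function of $(T',N)$ closest to $Z$ in $L^2$ is $\EE[Z\mid T']$. Thus $\EE[(Z-\EE[Z\mid T'])^2]\le1/m$ for every $m$, and so $Z=\EE[Z\mid T']$.
\end{proof}

\begin{theorem}\label{suff-thm}
If $\mu$ is sorted, then $x\mapsto\Qm(x)$ is an isomorphism and Theorem~\ref{main-thm2}(b) holds.
\end{theorem}

\begin{proof}
By (S1), almost every letter $c$ that is not an atom is smaller than all atoms. For such $c$,
\begin{equation}\label{h-eq}
2h(c)=2\Prob(x_1<x_2)-2\Prob(x_1<x_2<c)=1-\sum_k\gamma_k^2-\mu((-\infty,c))^2.
\end{equation}
Outside a $\mu$-null set, $c$ is determined by $\mu((-\infty,c))$. Propositions~\ref{atom-prop} and \ref{moment-prop} therefore provide a measurable function $\phi$ with $x_1=\phi(T)$ almost surely. By Proposition~\ref{law-prop}, we then have $x_i=\phi(J^{i-1}(T))$ almost surely for all $i$. Hence the measure-preserving map $\Qm$ has a measurable inverse on a set of full measure.

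For the explicit formula, condition on the event $\Delta^2(T|_{n+2})=U$, where $U$ has shape $\lambda$. This is the event that $(T|_{n+2})^*$ restricts to $U^*$. By Lemma~\ref{rev-lem} and \eqref{M-eq}, if $k<l$ then the conditional probability that $r_2^{n+2}=k$ and $r_1^{n+2}=l$ is $P_{\lambda+e_k+e_l}(\gamma)/P_\lambda(\gamma)$. Here we use the fact that $\lambda+e_k$ is a strict partition whenever $\lambda+e_k+e_l$ is one.

Since $r_3^{n+2}=r_1(U)$, Lemma~\ref{peak-lem} shows that the conditional mean of $\chi(x_1,x_2,x_3)$ is the sum of these probabilities over $k\le r_1(U)$ and $l>k$. This is also the conditional mean of $h(x_3)$, as our event depends only on $x_3,\dots,x_{n+2}$. Shifting indices gives
\begin{equation}\label{mart-eq}
\EE\bigl[h(x_1)\bigm|T|_n\bigr]=\sum_{k\le r_1^n}\sum_{l>k}\frac{P_{\lambda^n+e_k+e_l}(\gamma)}{P_{\lambda^n}(\gamma)}.
\end{equation}
By the martingale convergence theorem and Proposition~\ref{moment-prop}, the left side converges to $h(x_1)$ almost surely. The formula now follows from \eqref{h-eq}.
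\end{proof}

\subsection{Alphabets that are not sorted}\label{nec-sect}

In this section $\mu$ is any alphabet of type $\gamma$. To each atom $c$ we attach the open interval with endpoints $\mu((-\infty,c))$ and $\mu((-\infty,c])$. These are disjoint subintervals of $(0,1)$, as in the oriented paintboxes of Gnedin and Olshanski \cite{GO}. Let $b_k:=1-\gamma_1-\dots-\gamma_k$, so that $b_0=1$. Condition (S1) says that the intervals are $(b_k,b_{k-1})$ for all $k$ with $\gamma_k>0$.

\begin{theorem}\label{nec-thm}
If $x\mapsto\Qm(x)$ is an isomorphism from $\mu^\infty$ to $M_\gamma$, then $\mu$ is sorted.
\end{theorem}

\begin{proof}
Let $T=\Qm(x)$, and let $W$ be the conditional probability that $T|_3$ has shape $(2,1)$, given $J(T)$. Let $\nu$ be the restriction of the law of $W$ to $(0,1]$. This measure depends only on $\gamma$. We compute it in terms of $\mu$.

By hypothesis, conditioning on $J(T)$ is the same as conditioning on $(x_2,x_3,\dots)$. The tableau $T|_3$ has shape $(2,1)$ exactly when $\pi=\std(x_1x_2x_3)$ has $\pi_1<\pi_2>\pi_3$. Hence
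\[
W=\mathbf 1_{\pi_2>\pi_3}\cdot\Prob(\pi_1<\pi_2\mid x_2).
\]
Splitting according to the value of $x_2$, we see that $\nu$ is the sum of the following measures:
\begin{itemize}
\item the measure $u\,du$ on the complement of the union of the intervals;
\item a point mass $(b-a)b$ at $a$, for each column letter with interval $(a,b)$ and $a>0$;
\item a point mass $(b-a)a$ at $b$, for each row letter with interval $(a,b)$.
\end{itemize}
By Theorem~\ref{suff-thm}, the same description of $\nu$ is valid for any sorted alphabet $\tilde\mu$ of type $\gamma$. We compare the two descriptions.

Call an atom \emph{exceptional} if it is a row letter or its interval starts at $0$. An atom with interval $(a,b)$ contributes $\int_a^bu\,du\pm\frac12(b-a)^2$ to the total mass of $\nu$, with the minus sign exactly when it is exceptional. Therefore
\[
\nu((0,1])=\tfrac12+\tfrac12\sum_k\gamma_k^2-\sum_{c\text{ exceptional}}\mu(\{c\})^2.
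\]
If $\tilde\mu$ does not have finite support, then it has no exceptional atoms, so neither does $\mu$. Otherwise both alphabets have finite support, and $\tilde\mu$ has a single exceptional atom, which has the least possible mass. The smallest letter of $\mu$ is exceptional, so no other atom of $\mu$ can be. In both cases $\mu$ satisfies (S2).

It follows that the atoms of $\nu$ are the positive left endpoints of the intervals of $\mu$. These endpoints must then be the positive numbers among the $b_k$ with $\gamma_k>0$. Comparing absolutely continuous parts shows that the intervals of $\mu$ fill $(1-\sum_k\gamma_k,1)$ up to a null set. As the intervals are disjoint, the one starting at $b_k>0$ must end at $b_{k-1}$. If these intervals leave anything of positive measure uncovered, then what remains is a single interval starting at $0$. Thus $\mu$ and $\tilde\mu$ have the same intervals, which is (S1).
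\end{proof}

This completes the proof of Theorem~\ref{main-thm1}.

\subsection{The shifted Plancherel measure}\label{planch-sect}

We now take $\gamma=0$ and evaluate the limit in \eqref{mart-eq}. Suppose $\lambda$ is a strict partition of $n$ with $\ell$ parts, and let $g^\lambda$ be the number of standard shifted tableaux of shape $\lambda$. Then
\begin{equation}\label{hook-eq}
P_\lambda(0)=\frac{2^{n-\ell}g^\lambda}{n!}=2^{n-\ell}\prod_{i=1}^\ell\frac1{\lambda_i!}\prod_{1\le i<j\le\ell}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
\end{equation}
by \cite[\S III.8]{Macdonald}. Under $M_0$ the shapes $\lambda^n$ form a Markov chain that moves from $\lambda$ to $\lambda+e_k$ with probability $q(\lambda,k):=P_{\lambda+e_k}(0)/P_\lambda(0)$. Define
\[
\Psi(u):=\frac1\pi\int_0^{\min(u,2)}\sqrt{4-s^2}\,ds\qquad\text{for }u\ge0.
\]
This is the distribution function of the quarter-circle law, whose moment of order $2d$ is the Catalan number $C_d$.

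The next lemma is an almost sure form of the known law of large numbers for $M_0$; compare \cite{Ivanov2}. The proof adapts Kerov's moment equations \cite{Kerov}, and uses a description of $q(\lambda,k)$ by partial fractions that is found in \cite{Petrov}.

\begin{lemma}\label{circle-lem}
The following holds for $M_0$-almost every $T$. Suppose that for each $n$, the strict partition $\eta^n$ is either $\lambda^n$ or is formed from $\lambda^n$ by adding one box. If $k$ is chosen with probability $q(\eta^n,k)$, then $\eta_k^n/\sqrt{2n}$ converges in law to the quarter-circle law.
\end{lemma}

\begin{proof}
We first bound the longest row. If $\lambda_1=a$ and $\bar\lambda$ consists of the other parts of $\lambda$, then $g^\lambda\le\binom nag^{\bar\lambda}$. The probability of a shape $\lambda$ is $g^\lambda P_\lambda(0)$, so summing over $\bar\lambda$ gives
\[
\Prob(\lambda_1^n=a)\le2^a\binom na^2\frac{(n-a)!}{n!}\le\left(\frac{2e^2n}{a^2}\right)^a\le2^{-a}\qquad\text{for }a\ge6\sqrt n.
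\]
Hence $\lambda_1^n=O(\sqrt n)$ almost surely, and $\EE[(\lambda_1^n)^{2d}]=O(n^d)$ for each $d$.

Let $t(a):=a(a+1)/2$. By \eqref{hook-eq}, we have $q(\lambda,\ell+1)=\prod_{j=1}^\ell\frac{\lambda_j-1}{\lambda_j+1}$ and
\[
q(\lambda,k)=\frac2{\lambda_k+1}\prod_{\substack{1\le j\le\ell\\j\ne k}}\frac{t(\lambda_k)-t(\lambda_j-1)}{t(\lambda_k)-t(\lambda_j)}\qquad\text{for }1\le k\le\ell.
\]
These numbers are the residues of $v^{-1}\prod_{j=1}^\ell\frac{v-t(\lambda_j-1)}{v-t(\lambda_j)}$ at the points $v=t(\lambda_k)$. Set
\[
m_d(\lambda):=\sum_kq(\lambda,k)t(\lambda_k)^d\qquad\text{and}\qquad f_d(\lambda):=\sum_{j=1}^\ell\bigl(t(\lambda_j)^d-t(\lambda_j-1)^d\bigr).
\]
Expanding our rational function in powers of $z=1/v$ gives
\begin{equation}\label{exp-eq}
\sum_{d\ge0}m_d(\lambda)z^d=\exp\Bigl(\sum_{d\ge1}f_d(\lambda)z^d/d\Bigr).
\end{equation}
The same identity holds with $m_d$ replaced by $C_d$ and $f_d$ replaced by $\binom{2d-1}d=(2d-1)C_{d-1}$.

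We claim that, almost surely,
\[
f_d(\lambda^n)/n^d\to(2d-1)C_{d-1}\qquad\text{and}\qquad m_d(\lambda^n)/n^d\to C_d\qquad\text{for all }d\ge1.
\]
Assume this holds for all smaller indices, noting that $m_0=C_0=1$. Adding a box to a row of length $a\ge0$ increases $f_d$ by
\begin{equation}\label{incr-eq}
t(a+1)^d-2t(a)^d+t(a-1)^d.
\end{equation}
This polynomial is invariant under $a\mapsto-1-a$, so it is a polynomial in $t(a)$. Its leading term is $d(2d-1)t(a)^{d-1}$.

The conditional mean of $f_d(\lambda^{n+1})-f_d(\lambda^n)$ given $T|_n$ is therefore almost surely asymptotic to $d(2d-1)C_{d-1}n^{d-1}$. The sum of the first $n$ conditional means is asymptotic to $(2d-1)C_{d-1}n^d$. The difference between $f_d(\lambda^n)$ and this sum is a martingale whose $n$th increment has variance $O(n^{2d-2})$, by our bound on $\lambda_1^n$. Since $\sum_nn^{2d-2}/n^{2d}<\infty$, the strong law for martingales shows that the difference is almost surely $o(n^d)$. This proves the claim for $f_d$, and the claim for $m_d$ follows from \eqref{exp-eq}.

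Finally, \eqref{incr-eq} and the bound $\lambda_1^n=O(\sqrt n)$ show that $f_d(\eta^n)-f_d(\lambda^n)=O(n^{d-1})$. Hence $m_d(\eta^n)/n^d\to C_d$ for all $d$ as well. By the method of moments, $\sqrt{t(\eta^n_k)/n}$ converges in law to the quarter-circle law. This number differs from $\eta_k^n/\sqrt{2n}$ by at most $1/\sqrt{2n}$.
\end{proof}

\begin{theorem}\label{planch-thm}
Theorem~\ref{main-thm2}(c) holds.
\end{theorem}

\begin{proof}
Fix a tableau $T$ that satisfies Lemma~\ref{circle-lem}. Choose $k$ with probability $q(\lambda^n,k)$, then choose $l$ with probability $q(\lambda^n+e_k,l)$, and let
\[
A:=\lambda_k^n/\sqrt{2n}\qquad\text{and}\qquad B:=(\lambda^n+e_k)_l/\sqrt{2n}.
\]
As the added boxes in the lemma are arbitrary, the conditional law of $B$ converges uniformly in $k$. So $(A,B)$ converges in law to a pair of independent quarter-circle variables. The monotone functions $u\mapsto\Prob(A\ge u,\ B\le A)$ then converge to the continuous function $\frac12(1-\Psi(u)^2)$, and they do so uniformly.

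Let $u_n$ be the length of row $r_1^n$ of $\lambda^n$ divided by $\sqrt{2n}$. We have $k\le r_1^n$ if and only if $A\ge u_n$, and $l>k$ if and only if $B\le A$. The right side of \eqref{mart-eq} is thus $\frac12(1-\Psi(u_n)^2)+o(1)$. The left side converges almost surely to $h(x_1)=\frac12(1-x_1^2)$. Hence $\Psi(u_n)\to x_1$, and since $0<x_1<1$, we deduce that $u_n$ converges to the unique $u\in(0,2)$ with $\Psi(u)=x_1$.

The vacated box $(i,j)$ of $T|_n$ is the last box in its row, so $j-i+1=u_n\sqrt{2n}$. As $u>0$, the sliding path must be infinite. The result follows by letting $n$ range over the entries on the path.
\end{proof}

\section{Comparison with unshifted tableaux}\label{other-sect}

By Lemma~\ref{del-lem}, the map $\rect$ commutes with removing the largest entry of a tableau. It therefore extends to a map from paths in the Young graph to paths in the Schur graph. It is not injective on tableaux with $n$ boxes for any $n\ge2$. We finish by determining when it becomes injective in the limit.

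Let $\alpha$ and $\beta$ be weakly decreasing nonnegative sequences with $\sum_i\alpha_i+\sum_i\beta_i\le1$. Write $M_{\alpha,\beta}$ for the measure on infinite unshifted tableaux whose finite marginals are given in Theorem~\ref{kv-thm}. Let $\gamma$ be the weakly decreasing rearrangement of the terms of $\alpha$ and $\beta$.

\begin{corollary}
The map $\rect$ sends $M_{\alpha,\beta}$ to $M_\gamma$. It is an isomorphism if and only if either $\alpha=0$, or all of the following hold: $\alpha_2=0$, $\alpha_1+\sum_i\beta_i=1$, and every nonzero $\beta_i$ is at least $\alpha_1$. In particular, $\rect$ is an isomorphism from the Plancherel measure to the shifted Plancherel measure.
\end{corollary}

\begin{proof}
Let $\mu$ be an alphabet that has, in increasing order, row letters of masses $\alpha_1,\alpha_2,\dots$, then a nonatomic part, and then column letters of masses $\dots,\beta_2,\beta_1$. \'Sniady \cite[Thm.~1.1]{Sniady} proves that $\Qrs$ is an isomorphism from $\mu^\infty$ to $M_{\alpha,\beta}$. Since $\Qm=\rect\circ\Qrs$, Theorem~\ref{main-thm1} shows that $\rect$ sends $M_{\alpha,\beta}$ to $M_\gamma$, and that it is an isomorphism exactly when $\mu$ is sorted. The stated conditions are (S1) and (S2) for this alphabet.
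\end{proof}

\end{document}
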